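\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Commuting flows and compatible connections]{Commuting flows and compatible connections on F-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzoni, Perletti and van Gemst proved that $n$ independent commuting flows $u_{t_i}=X_{(i)}\circ u_x$ on a regular F-manifold of dimension $n$, one of which is non-degenerate, determine a compatible connection with flat unit. We give a short proof, in which the connection is defined by the formula $\nabla_ZX_{(i)}=Z\circ[e,X_{(i)}]$. Evaluating the commutativity condition at $u_x=e$ shows that $\nabla$ is torsionless, and shifting $u_x$ by $e$ shows that the covariant derivative of the product is symmetric. The construction works on every F-manifold, and non-degeneracy serves only to recover $\nabla$ from a single flow. As an application, we shorten the proof that the connection of a Lorenzoni--Magri hierarchy is flat exactly when the function generating the hierarchy is linear.
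\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Tsarev's theory \cite{Ts} describes the integrable systems of hydrodynamic type that can be diagonalised, and much recent work concerns those that cannot. One framework covering both kinds, proposed in \cite{LPR}, consists of the systems
\begin{equation}\label{Fsys}
u_t=X\circ u_x,
\end{equation}
where $X$ is a vector field on an F-manifold $(M,\circ,e)$. Integrability is then encoded in a \emph{compatible connection}: a torsionless connection for which the covariant derivative of the product is symmetric and the curvature satisfies a cyclic identity. The hodograph method \cite{LPG2} and the Hamiltonian formalism \cite{LPG3} have both been developed in this language.

The link with commuting flows is the main theorem of Lorenzoni, Perletti and van Gemst \cite[Section 3]{LPG1}. On a regular F-manifold of dimension $n$, take $n$ independent vector fields $X_{(0)},\dots,X_{(n-1)}$ whose flows \eqref{Fsys} commute, and suppose that one of them, $X$, is non-degenerate in the sense of \eqref{nondeg} below. The theorem says that exactly one torsionless connection satisfies
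\begin{equation}\label{natural}
\nabla e=0,\qquad d_\nabla(X\circ)=0,
\end{equation}
and that this connection is compatible.

The earlier proofs first solve \eqref{natural} for $\nabla$ and then show that $d_\nabla(X_{(i)}\circ)=0$ for the other flows. In \cite{LPG1} both steps are nested inductions over the Jordan blocks. Arsie and Lorenzoni \cite{AL1,AL2} identified non-degeneracy with cyclicity of $X$ and replaced the inductions by linear algebra, which gives the shortest earlier route that we know. They choose an auxiliary connection and correct it so that $e$ becomes flat. They correct it again by inverting a linear map on symmetric tensors, which is bijective by cyclicity and a dimension count. A second lemma, on skew forms and cyclic operators, then handles the other flows \cite[Sections 2 and 3]{AL2}. Compatibility is deduced afterwards.

In this paper we avoid both steps. A connection can be prescribed freely on a frame, so we \emph{define} $\nabla$ by
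\begin{equation}\label{def-intro}
\nabla_ZX_{(i)}=Z\circ[e,X_{(i)}],\qquad i\in\{0,\dots,n-1\}.
\end{equation}
The commutativity of two flows is an identity in the vector $Z=u_x$, and we use it twice:
\begin{itemize}
\item at $Z=e$, it says that $\nabla$ is torsionless;
\item its values at $Z+e$ and at $Z$ differ by the symmetry condition on the covariant derivative of the product.
\end{itemize}
The equations \eqref{natural} and the curvature identity then follow in a few lines. No linear system has to be solved, and the construction needs neither regularity nor cyclicity. Thus a frame of commuting flows defines a compatible connection on any F-manifold.

Formula \eqref{def-intro} is known as a property of the connection. It is a form of the equation for symmetries in \cite[Section 5]{LPR}, and in \cite{LPG1} it is derived from \eqref{natural}. That this equation constrains the curvature was shown in \cite{LPR}, and that a frame of solutions yields the full curvature identity was observed in \cite{LPG1}. Our contribution is to take \eqref{def-intro} as the definition and to verify it by the two evaluations above.

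Sections \ref{sec:flows} and \ref{sec:F} recall the commutativity condition and the definitions. Section \ref{sec:main} proves the main theorem (Theorem \ref{main}), without relying on any result of the papers just mentioned. Section \ref{sec:LM} applies the same formulas to the hierarchies of \cite{LM} and gives a short proof of the flatness criterion of \cite[Section 4]{LPG1} (Theorem \ref{flat}).

\section{Commuting systems of hydrodynamic type}\label{sec:flows}
We work with smooth data over $\K=\mathbb R$ or with holomorphic data over $\K=\mathbb C$. Two systems
\begin{equation}\label{AB}
u_t=A(u)\,u_x,\qquad u_\tau=B(u)\,u_x,
\end{equation}
defined by $(1,1)$-tensor fields $A$ and $B$, \emph{commute} if $\partial_t(Bu_x)=\partial_\tau(Au_x)$ identically, the time derivatives being computed from \eqref{AB}. The following criterion is classical; see for instance \cite[Section 3]{LPR}.

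\begin{lemma}\label{lem:comm}
Suppose that $AB=BA$ and that the systems \eqref{AB} commute. Then every vector field $Z$ satisfies
\begin{equation}\label{comm1}
[AZ,BZ]=A[Z,BZ]-B[Z,AZ]
\end{equation}
and, for every torsionless connection $\nabla$,
\begin{equation}\label{comm2}
(\nabla_{AZ}B)Z-A(\nabla_ZB)Z=(\nabla_{BZ}A)Z-B(\nabla_ZA)Z.
\end{equation}
\end{lemma}

\begin{proof}
Expand the brackets in \eqref{comm1} using a torsionless connection $\nabla$. The terms containing derivatives of $Z$ cancel, and what remains is \eqref{comm2}. It therefore suffices to prove \eqref{comm2} for the flat connection of a coordinate chart. For this connection and $Z=u_x$, the difference of the two sides is $\partial_t(Bu_x)-\partial_\tau(Au_x)$, in which the terms in $u_{xx}$ cancel because $AB=BA$.
\end{proof}

For a torsionless connection $\nabla$ we shall write
\begin{align*}
(d_\nabla A)(W,Z)&=\nabla_W(AZ)-\nabla_Z(AW)-A[W,Z]\\
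&=(\nabla_WA)Z-(\nabla_ZA)W,
\end{align*}
and we denote the curvature by $R(W,Z)=[\nabla_W,\nabla_Z]-\nabla_{[W,Z]}$.

\section{F-manifolds and compatible connections}\label{sec:F}
\subsection{F-manifolds}
\begin{definition}[\cite{HM}]
An \emph{F-manifold} $(M,\circ,e)$ is a manifold whose tangent bundle carries a commutative associative product $c(W,Z)=W\circ Z$, with unit $e$, such that
\begin{equation}\label{HM}
\Lie_{W\circ Z}\,c=W\circ\Lie_Zc+Z\circ\Lie_Wc
\end{equation}
for all vector fields $W$ and $Z$.
\end{definition}
We shall only need the case $W=Z=e$ of \eqref{HM}, which is
\begin{equation}\label{Lec}
\Lie_ec=0.
\end{equation}

\subsection{Compatible connections}
\begin{definition}[\cite{LPR,LP}]\label{def:comp}
We call $(M,\circ,e,\nabla)$ an \emph{F-manifold with compatible connection and flat unit} if
\begin{itemize}
\item[(i)] $\nabla$ is torsionless and $\nabla e=0$;
\item[(ii)] the tensor $(\nabla_Vc)(W,Z)$ is symmetric in $V$, $W$, $Z$;
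\item[(iii)] all vector fields $V$, $W$, $Z$, $X$ satisfy
\begin{equation}\label{curv}
V\circ R(W,Z)X+W\circ R(Z,V)X+Z\circ R(V,W)X=0.
\end{equation}
\end{itemize}
\end{definition}
In \cite{LPG1}, condition (ii) is phrased by asking that the torsionless connections $\nabla-\lambda c$ all have the same curvature. This is equivalent, since by associativity the curvature of $\nabla-\lambda c$ is
\[
R(W,Z)V-\lambda\big((\nabla_Wc)(Z,V)-(\nabla_Zc)(W,V)\big).
\]

\subsection{The regular case}
An F-manifold with an Euler vector field $E$, that is, one with $\Lie_Ec=c$, is \emph{regular} if $E\circ$ has a single Jordan block for each eigenvalue. The theorem of \cite{LPG1} is formulated in the \emph{canonical coordinates} of David and Hertling \cite{DH}. If the blocks have sizes $m_1,\dots,m_r$, these are coordinates $u^{i(\alpha)}$, with $1\le\alpha\le r$ and $1\le i\le m_\alpha$, in which $E^{i(\alpha)}=u^{i(\alpha)}$ and each tangent algebra is
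\[
\bigoplus_{\alpha=1}^r\K[z_\alpha]/(z_\alpha^{m_\alpha}),\qquad \partial_{i(\alpha)}=z_\alpha^{\,i-1}.
\]
The non-degeneracy condition on a vector field $X$ is
\begin{equation}\label{nondeg}
X^{1(\alpha)}\ne X^{1(\beta)}\ \text{ for }\alpha\ne\beta,\qquad X^{2(\alpha)}\ne0\ \text{ whenever }m_\alpha\ge2.
\end{equation}
Following \cite{AL1}, we call a vector field $X$ on an $n$-dimensional F-manifold \emph{cyclic} if its powers $X^{\circ0}=e,X,\dots,X^{\circ(n-1)}$ form a frame. The next lemma is also found in \cite[Section 2]{AL1}.

\begin{lemma}\label{lem:cyclic}
A vector field satisfying \eqref{nondeg} is cyclic.
\end{lemma}

\begin{proof}
Fix a point, and let $p$ be a non-zero polynomial with $p(X)=0$ there. For each $\alpha$,
\[
p\big(X^{1(\alpha)}+X^{2(\alpha)}z+\cdots\big)\equiv0\pmod{z^{m_\alpha}}.
\]
By \eqref{nondeg}, $X^{1(\alpha)}$ is then a root of $p$ of multiplicity at least $m_\alpha$, and these roots are distinct. Hence $\deg p\ge m_1+\dots+m_r=n$.
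\end{proof}

\section{Compatible connections from frames of commuting flows}\label{sec:main}
From now on we abbreviate $X'=[e,X]$.

\subsection{The semisimple case}
This subsection only motivates the construction. The characteristic velocities of a diagonal system and of its symmetries solve Tsarev's linear system
\[
\partial_jX^i=\Gamma^i_{ij}(X^j-X^i),\qquad i\ne j.
\]
In terms of the natural connection of \cite{LP}, it says that the matrix $\nabla_jX^i$ is diagonal, that is, $\nabla_ZX=Z\circ\nabla_eX=Z\circ X'$. This is usually read as an equation for $X$. When a frame of solutions is given, it can equally be read as a formula for $\nabla$.

\subsection{The general case}
Let $(M,\circ,e)$ be any F-manifold, and let $X_{(0)},\dots,X_{(n-1)}$ be a local frame whose flows \eqref{Fsys} commute pairwise. Let $\nabla$ be the connection defined on this frame by
\begin{equation}\label{def}
\nabla_ZX_{(i)}=Z\circ X_{(i)}',\qquad i\in\{0,\dots,n-1\}.
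\end{equation}
In the next three proofs $X$ and $Y$ are members of the frame, and $A=X\circ$, $B=Y\circ$. Since $AB=BA$, Lemma \ref{lem:comm} applies. A tensorial identity that holds for members of the frame holds for all vector fields.

\begin{lemma}\label{lem:torsion}
The connection $\nabla$ is torsionless and $\nabla e=0$.
\end{lemma}

\begin{proof}
For $Z=e$, identity \eqref{comm1} reads
\[
[X,Y]=X\circ Y'-Y\circ X'=\nabla_XY-\nabla_YX,
\]
so the torsion vanishes. Consequently $\nabla_Xe=\nabla_eX-[e,X]=X'-X'=0$.
\end{proof}

\begin{lemma}\label{lem:sym}
The tensor $C(V,W,Z)=(\nabla_Vc)(W,Z)$ is symmetric.
\end{lemma}

\begin{proof}
The tensor $C$ is symmetric in its last two arguments, and it vanishes when any argument is $e$. Indeed, $C(V,W,e)=-W\circ\nabla_Ve=0$. Moreover $\nabla_e=\Lie_e$ by Lemma \ref{lem:torsion}, so $C(e,W,Z)=0$ by \eqref{Lec}.

By \eqref{def} we have $(\nabla_WA)Z=C(W,X,Z)+W\circ X'\circ Z$, and similarly for $B$. Substitute these expressions in \eqref{comm2}. The terms containing $Y'$ cancel on the left and those containing $X'$ cancel on the right, leaving
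\[
C(X\circ Z,Y,Z)-X\circ C(Z,Y,Z)=C(Y\circ Z,X,Z)-Y\circ C(Z,X,Z).
\]
Now replace $Z$ by $Z+e$. The left side changes by $C(X,Y,Z)$ and the right side by $C(Y,X,Z)$, so these two are equal.
\end{proof}

\begin{lemma}\label{lem:curv}
We have $d_\nabla(X_{(i)}\circ)=0$ for every $i$, and the curvature satisfies \eqref{curv}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sym}, every vector field $P$ satisfies
\[
d_\nabla(P\circ)(W,Z)=Z\circ\nabla_WP-W\circ\nabla_ZP.
\]
For $P=X$ this vanishes by \eqref{def}. For $P=X'$ the left side is $R(W,Z)X$, because $X'\circ Z=\nabla_ZX$. Thus
\begin{equation}\label{R}
R(W,Z)X=Z\circ\nabla_WX'-W\circ\nabla_ZX'.
\end{equation}
Multiply by $V$ and sum over the cyclic permutations of $V$, $W$, $Z$. The six terms on the right cancel in pairs, which gives \eqref{curv}.
\end{proof}

So $\nabla$ is a compatible connection with flat unit. It remains to see that a single cyclic flow determines it.

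\begin{lemma}\label{lem:unique}
Given a vector field $X$, put $A=X\circ$ and define $(1,1)$-tensor fields by
\[
P_0=0,\qquad P_{k+1}=P_kA+\Lie_{X^{\circ k}}A.
\]
Every torsionless connection satisfying \eqref{natural} has $\nabla_ZX^{\circ k}=P_kZ$ for all $k\ge0$.
\end{lemma}

\begin{proof}
The case $k=0$ is $\nabla e=0$. Since the torsion vanishes, the equation $(d_\nabla A)(Z,X^{\circ k})=0$ reads
\[
\nabla_ZX^{\circ(k+1)}=\nabla_{AZ}X^{\circ k}+[X^{\circ k},AZ]-A[X^{\circ k},Z],
\]
which is the inductive step.
\end{proof}

We can now state the result. As in \cite{LPG1}, the vector fields need only be independent at generic points.

\begin{theorem}\label{main}
Let $X_{(0)},\dots,X_{(n-1)}$ be vector fields on an open subset $U$ of an $n$-dimensional F-manifold $(M,\circ,e)$. Suppose that they are linearly independent on a dense open subset $U_0\subseteq U$ and that the flows $u_{t_i}=X_{(i)}\circ u_x$ commute pairwise.
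\begin{itemize}
\item[(a)] Formula \eqref{def} defines on $U_0$ a compatible connection with flat unit, and $d_\nabla(X_{(i)}\circ)=0$ for every $i$.
\item[(b)] Suppose that one of these vector fields, $X$, is cyclic on $U$. This holds in particular if $M$ is regular and $X$ satisfies \eqref{nondeg}. Then there is exactly one torsionless connection $\nabla$ on $U$ such that
\[
\nabla e=0,\qquad d_\nabla(X\circ)=0.
\]
It is given by \eqref{def} on $U_0$, and $(U,\circ,e,\nabla)$ is an F-manifold with compatible connection and flat unit.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) consists of Lemmas \ref{lem:torsion}--\ref{lem:curv}. In (b), the regular case is covered by Lemma \ref{lem:cyclic}. As $X$ is cyclic, the formulas $\nabla_ZX^{\circ k}=P_kZ$, for $0\le k<n$, define a connection on all of $U$. By Lemma \ref{lem:unique}, no other torsionless connection can satisfy \eqref{natural}. By the same lemma, this one agrees on $U_0$ with the connection of part (a). Hence it satisfies \eqref{natural} and conditions (i)--(iii) of Definition \ref{def:comp} on $U_0$, and by continuity on $U$.
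\end{proof}

The regular case of part (b) is the main theorem of \cite{LPG1}.

\begin{remark}
Part (a) applies even when there is no cyclic vector field, for example to the constant product of $\K[y,z]/(y,z)^2$ with a constant frame. Commuting flows spanning non-cyclic algebras are studied from another point of view in \cite{BKM}.
\end{remark}

\begin{remark}
It is also shown in \cite{LPG1,AL1} that \eqref{natural} can be solved for a cyclic $X$ without assuming that any symmetries exist. That is a separate statement, which we neither use nor reprove.
\end{remark}

\section{An application to Lorenzoni--Magri hierarchies}\label{sec:LM}
\subsection{The hierarchies}
We work locally, in canonical coordinates on a regular F-manifold of dimension $n\ge2$. The operator $L=E\circ$ has vanishing Nijenhuis torsion \cite{AL0}. For a function $a$, let $d_La$ be the one-form $Z\mapsto da(LZ)$, and let $a_0$ be a solution of
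\begin{equation}\label{ddL}
d\,d_La_0=0.
\end{equation}
We quote the theorem of Lorenzoni and Magri \cite{LM}: the recursion $da_{k+1}=d_La_k-a_k\,da_0$ is locally solvable, and the vector fields
\[
X_{(0)}=e,\qquad X_{(k+1)}=E\circ X_{(k)}-a_ke
\]
define pairwise commuting flows.

By regularity the minimal polynomial of $L$ has degree $n$. Since $p(L)=p(E)\circ$ for every polynomial $p$, the field $E$ is cyclic. Both $X_{(k)}$ and the $k$-th power of $X=X_{(1)}=E-a_0e$ are monic polynomials of degree $k$ in $E$, with functions as coefficients. Hence $X_{(0)},\dots,X_{(n-1)}$ is a frame and $X$ is cyclic. Let $\nabla$ be the connection given by Theorem \ref{main}.

\subsection{The flatness criterion}
The next theorem is proved in \cite[Section 4]{LPG1} after a block-by-block analysis of \eqref{ddL}. Formula \eqref{R} and the cyclicity of $E$ make that analysis unnecessary. We keep from \cite{LPG1} the idea of deducing $e$-invariance of $\nabla$ from uniqueness, and from \cite{ABLR} the reduction of flatness to $R(e,\cdot)=0$. The device of moving powers of a cyclic operator across a bilinear form appears in \cite{AL1}.

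\begin{theorem}\label{flat}
The connection $\nabla$ is flat if and only if $a_0$ is, up to an additive constant, a linear function of the canonical coordinates.
\end{theorem}

\begin{proof}
Put $f=e(a_0)$. We show that each condition is equivalent to $df=0$.

Let $H$ be the Hessian of $a_0$ in canonical coordinates. The components of $e$ and $c$ are constant, so $H(e,\cdot)=df$, and $\partial_jL^s_i=c^s_{ij}$ is symmetric in $i$ and $j$. Equation \eqref{ddL} therefore says that $H(LW,Z)=H(W,LZ)$, whence
\[
H(E^{\circ k},Z)=H(e,L^kZ)=df(L^kZ),\qquad k\ge0.
\]
As $E$ is cyclic, $H=0$ if and only if $df=0$.

Next, $X'=(1-f)e$, so \eqref{R} becomes
\[
R(W,Z)X=Z(f)\,W-W(f)\,Z.
\]
Since $n\ge2$, flatness forces $df=0$. Conversely, let $f$ be constant. Then $\Lie_e(X\circ)=(1-f)\,\mathrm{Id}$, so the local flow of $e$ changes $X\circ$ only by constant multiples of the identity. This does not affect the conditions \eqref{natural} on a torsionless connection, so by uniqueness the flow preserves $\nabla$. In other words,
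\[
[e,\nabla_WZ]=\nabla_{[e,W]}Z+\nabla_W[e,Z].
\]
Since $\nabla_e=\Lie_e$, this says that $R(e,W)=0$. Taking $V=e$ in \eqref{curv} now gives $R=0$.
\end{proof}

\subsection{An example}
For a single block of size $2$ we have $e=\partial_1$ and $X=(u^1-a_0)\partial_1+u^2\partial_2$. Formula \eqref{def} gives $\nabla\partial_1=0$ and $\nabla_{\partial_2}X=(1-\partial_1a_0)\,\partial_2$. The only Christoffel symbols that can be non-zero are therefore
\[
\Gamma^1_{22}=\frac{\partial_2a_0}{u^2},\qquad \Gamma^2_{22}=-\frac{\partial_1a_0}{u^2},
\]
in agreement with \cite[Section 4]{LPG1}.

\end{document}
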